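\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\mg}{\mu_\Gamma^+}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jt}{\langle t\rangle}

\begin{document}
\title{A sharp dichotomy for fully nonlinear Yamabe-type problems on non-compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duncan and Wang proved a dichotomy for complete conformal metrics of negative curvature type, for cones with $\mg>1$. We give a necessary and sufficient condition for this dichotomy for an arbitrary cone, and show that the condition is automatic precisely when $\mg\geq1$. In this range the associated differential inclusion has a complete solution in every conformal class. Answering a question of Duncan and Wang, we also show that each alternative can hold alone and that both can hold together. Suitably formulated, they exclude each other when the curvature grows subquadratically, and this rate is optimal.
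\end{abstract}

\section{Introduction}

Throughout this paper, $(M^n,g_0)$ is a smooth connected non-compact Riemannian manifold without boundary, $n\geq3$, and
\[
A_g=\frac{1}{n-2}\bigg(\operatorname{Ric}_g-\frac{R_g}{2(n-1)}g\bigg)
\]
is the Schouten tensor of a metric $g$. The study of equations for its eigenvalues $\lambda(g^{-1}A_g)$ within a conformal class goes back to Viaclovsky \cite{Via} and Chang, Gursky \& Yang \cite{CGY}. Write $\e=(1,\dots,1)$ and $\e_1=(1,0,\dots,0)$, and let $\Gamma_k^+=\{\sigma_1,\dots,\sigma_k>0\}$ be the G\aa rding cones. The usual structural conditions are
\begin{align}
&\Gamma\subset\R^n\text{ is an open convex symmetric cone and }\Gamma_n^+\subseteq\Gamma\subseteq\Gamma_1^+,\label{cone}\\
&\begin{aligned}
&f\in C^\infty(\Gamma)\cap C^0(\Gb)\text{ is symmetric, concave and 1-homogeneous},\\
&f>0\text{ and }f_{\lambda_i}>0\text{ in }\Gamma,\quad f=0\text{ on }\partial\Gamma,\quad f(\e)=1.
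\end{aligned}\label{fun}
\end{align}
We always assume \eqref{cone}. The cone also has a canonical, generally non-smooth, defining function
\[
F(\lambda)=\max\{t\in\R:\lambda-t\e\in\Gb\},\qquad\lambda\in\R^n.
\]
By a \emph{curvature function} we mean either $F$ or a function satisfying \eqref{fun}. Following Li \& Nguyen \cite{LN14}, define $\mg$ by $(-\mg,1,\dots,1)\in\partial\Gamma$. For $\Gamma=\Gamma_k^+$ it equals $\frac{n-k}{k}$.

We are concerned with the negative case, and look for complete metrics $g\in[g_0]$ solving
\begin{equation}\label{nondeg}
f(\lambda(-g^{-1}A_g))=\psi>0,\quad\lambda(-g^{-1}A_g)\in\Gamma\quad\text{on }M,
\end{equation}
or the degenerate equation
\begin{equation}\label{deg}
\lambda(-g^{-1}A_g)\in\partial\Gamma\quad\text{on }M.
\end{equation}
Equations and inclusions are understood in the viscosity sense, recalled in Section \ref{s:prelim}. Smooth complete solutions of \eqref{nondeg} were obtained by Fu, Sheng \& Yuan \cite{FSY} and Yuan \cite{Yuan25} when $\e_1\in\Gamma$, under hypotheses which include a complete metric with $\lambda(-g^{-1}A_g)\in\Gb$ on all of $M$. Duncan \& Wang \cite{DW} imposed a condition at infinity only, namely that for some compact set $K_0$ and some $c>0$,
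\begin{equation}\label{H}
g_0\text{ is complete},\qquad\lambda(-g_0^{-1}A_{g_0})\in\Gamma\ \text{ and }\ f(\lambda(-g_0^{-1}A_{g_0}))\geq c\ \text{ on }M\setminus K_0.
\end{equation}
Consider the following statements.
\begin{itemize}
\item[(a$_f$)] For every bounded positive $\psi\in C^\infty(M)$, equation \eqref{nondeg} has a complete locally Lipschitz solution $g\in[g_0]$.
\item[(b)] Equation \eqref{deg} has a complete locally Lipschitz solution $g\in[g_0]$.
\item[(b$^+$)] Equation \eqref{deg} has such a solution with $g\geq g_0$.
\end{itemize}
The main theorem of \cite{DW} asserts that if $f$ satisfies \eqref{fun}, $\mg>1$ and \eqref{H} holds, then at least one of (a$_f$) (for $\ln\psi$ bounded) and (b) is true. In particular there is a complete conformal metric with $\lambda(-g^{-1}A_g)\in\Gb$. When $\e_1\in\Gamma$, their metrics are smooth in (a$_f$) and $C^{1,1}_{\rm loc}$ in (b). Remark 2 of \cite{DW} asks whether one or both of the alternatives hold.

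Our first result settles the validity of the dichotomy for every cone.

\begin{thm}\label{T1}
Let $f$ be a curvature function and assume \eqref{H}. The following are equivalent.
\begin{enumerate}[1.]
\item At least one of {\rm(a$_f$)} and {\rm(b)} holds.
\item At least one of {\rm(a$_f$)} and {\rm(b$^+$)} holds.
\item Every relatively compact open subset of $M$ carries a Lipschitz conformal metric with $\lambda(-g^{-1}A_g)\in\Gb$.
\end{enumerate}
These statements are always true if $\mg\geq1$. For every cone with $\mg<1$, they are false for some $(M,g_0)$ satisfying \eqref{H}. If $\e_1\in\Gamma$, then Statement 3 implies Statement 2 with metrics of class $C^{2,\alpha}_{\rm loc}$, and those in {\rm(a$_f$)} are smooth when $f$ satisfies \eqref{fun}.
\end{thm}

\begin{rmk}
The endpoint $\mg=1$ contains the $\sigma_{n/2}$-equation and the equation for $\det(-g^{-1}\operatorname{Ric}_g)$, both of which are excluded in \cite{DW}. The Dirichlet problem at this endpoint has since been solved by Duncan \& Nguyen \cite{DN26}. This is not enough for the argument of \cite{DW}, which rests on a gradient estimate in terms of an upper bound for the conformal factor \cite{CLL,DN25}. Chu, Li \& Li \cite{CLL} showed that this estimate is false when $\mg=1$. We replace it by an estimate of Cheng--Yau type which holds for all cones (Proposition \ref{grad}).
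\end{rmk}

For the differential inclusion, hypothesis \eqref{H} can be dropped altogether.

\begin{thm}\label{T2}
Suppose $\mg\geq1$, and let $g_0$ be any smooth metric on $M$. Then $[g_0]$ contains a complete locally Lipschitz metric with $\lambda(-g^{-1}A_g)\in\Gamma$, which is smooth if $\e_1\in\Gamma$.
\end{thm}

\begin{rmk}
For negative Ricci curvature this is a theorem of Lohkamp \cite{Loh}. For compact manifolds with boundary, see Yuan \cite{Yuan23} and Duncan \& Nguyen \cite{DN25,DN26}. Smoothness cannot be asserted for all cones. Indeed, for $n=3$ the cone $\{\lambda_i+\lambda_j>0,\ i\neq j\}$ has $\mg=1$ and describes negative sectional curvature, so the Cartan--Hadamard theorem gives an obstruction (cf.~\cite{Yuan23}).
\end{rmk}

We now turn to the question of which alternative holds. Let $r$ be the $g_0$-distance to a fixed point, and consider the statement
\begin{itemize}
\item[(a)] Statement (a$_f$) holds for every curvature function $f$.
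\end{itemize}

\begin{thm}\label{T3}
Assume that $\mg\geq1$, or more generally that Statement 3 of Theorem \ref{T1} holds. Assume \eqref{H} with $f=F$, and that $\Sec_{g_0}\geq-o(r^2)$ as $r\to\infty$. Then exactly one of {\rm(a)} and {\rm(b$^+$)} holds. Moreover:
\begin{enumerate}[1.]
\item {\rm(a)} holds if and only if some continuous, possibly incomplete, metric $g\in[g_0]$ satisfies $F(\lambda(-g^{-1}A_g))\geq1$ on $M$.
\item {\rm(b$^+$)} holds if and only if some continuous conformal metric $g\geq g_0$ satisfies $\lambda(-g^{-1}A_g)\in\R^n\setminus\Gamma$ on $M$.
\item If $\mg\neq1$, then {\rm(b)} is equivalent to {\rm(b$^+$)}, so exactly one of {\rm(a)} and {\rm(b)} holds.
\item If $\e_1\in\Gamma$, then {\rm(a$_f$)} for a single curvature function $f$ is equivalent to {\rm(a)}.
\end{enumerate}
\end{thm}

Both hypotheses at infinity are satisfied if \eqref{H} holds for some $f$ and $\Sec_{g_0}$ is bounded below. Indeed, $R_{g_0}<0$ outside $K_0$, so the curvature is then bounded and the eigenvalues stay in a compact subset of $\Gamma$ there.

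Our last result shows that every combination of the alternatives occurs. It also shows that $o(r^2)$ cannot be replaced by $O(r^2)$ in the assertion that exactly one of (a) and (b) holds.

\begin{thm}\label{T4}
\begin{enumerate}[1.]
\item Suppose $\mg\geq1$ and \eqref{H} holds with $f=F$. If at least one end of $M$ has the form $([0,\infty)\times\Sigma,\,dt^2+h_t)$, with $\Sigma$ closed and $\lambda(g_0^{-1}\nabla^2t)\in\Gb$, then {\rm(a)} holds.
\item There is a complete metric $g_0$ on $\R^2\times\mathbb T^{n-2}$, hyperbolic outside a compact set, with the following properties. If $\mg\geq1$, then {\rm(b$^+$)} holds and {\rm(a$_f$)} fails for every $f$. If $\mg<1$, then no continuous conformal metric satisfies $\lambda(-g^{-1}A_g)\in\Gb$.
\item Suppose $n\geq4$ and $(n-2,n-2,-1,\dots,-1)\notin\partial\Gamma$, as is the case for every $\Gamma_k^+$. Then there is $(M,g_0)$ satisfying \eqref{H} with $f=F$ and $|\Sec_{g_0}|\leq C(1+r^2)$ for which both {\rm(a)} and {\rm(b)} hold.
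\end{enumerate}
\end{thm}

\begin{rmk}
Theorem \ref{T3} leaves two points undecided. When $\mg=1$, we do not rule out that (a) coexists with a complete solution of \eqref{deg} whose conformal factor has infimum zero. When $\e_1\in\partial\Gamma$, we do not rule out that (b$^+$) coexists with (a$_f$) for a particular $f\neq F$.
\end{rmk}

The paper is organised as follows. Section \ref{s:exist} contains the gradient estimate and the proofs of Theorems \ref{T1} and \ref{T2}. Theorem \ref{T3} is proved in Section \ref{s:excl}, and Theorem \ref{T4} in Section \ref{s:ex}.

\section{Existence results}\label{s:exist}

\subsection{Notation and preliminary results}\label{s:prelim}

Derivatives, norms and eigenvalues are taken with respect to the background metric. For a symmetric tensor $X$ we write $X\in\Gamma$ and $f(X)$ in place of $\lambda(g_0^{-1}X)\in\Gamma$ and $f(\lambda(g_0^{-1}X))$. With this convention $\Gamma$ remains convex, and $f$ and $F$ remain concave and non-decreasing \cite{CNS}. Concavity, symmetry and homogeneity give
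\begin{equation}\label{Fprop}
F(X+Y)\geq F(X)+F(Y),\qquad F(X+tg_0)=F(X)+t,\qquad F\leq f\leq\tfrac1n\tr\ \text{ on }\Gb.
\end{equation}
By duality,
\begin{equation}\label{dual}
F(\lambda)=\min_{\nu\in\mathcal N}\nu\cdot\lambda,\qquad\mathcal N=\{\nu\in\R^n:\nu\cdot\e=1,\ \nu\cdot\lambda\geq0\text{ for all }\lambda\in\Gamma\}.
\end{equation}
The set $\mathcal N$ is compact, convex and symmetric, contains $\e/n$, and consists of vectors with non-negative entries.

Let $A=A_{g_0}$. For $g=e^{2u}g_0$ we have $-A_g=W[u]$, where
\[
W[u]=\nabla^2u+Q(du)-A,\qquad Q(p)=\tfrac12|p|^2g_0-p\otimes p.
\]
The eigenvalues of $Q(p)$ are $\frac12|p|^2(-1,1,\dots,1)$, so $Q(p)\in\Gb$ when $\mg\geq1$. Both \eqref{nondeg} and \eqref{deg} take the form
\begin{equation}\label{eq}
f(W[u])=\psi e^{2u},\qquad\psi\geq0.
\end{equation}
A continuous function $u$ is a \emph{subsolution} of \eqref{eq} if $W[\varphi]\in\Gb$ and $f(W[\varphi])\geq\psi e^{2u}$ at any point where a $C^2$ function $\varphi$ touches $u$ from above. It is a \emph{supersolution} if $W[\varphi]\notin\Gamma$ or $f(W[\varphi])\leq\psi e^{2u}$ at any point where $\varphi$ touches $u$ from below. A solution is both. For $\psi=0$ these notions define the inclusions $\lambda(-g^{-1}A_g)\in\Gb$ and $\lambda(-g^{-1}A_g)\in\R^n\setminus\Gamma$, that is, $F(W[u])\geq0$ and $F(W[u])\leq0$. The inclusion in Theorem \ref{T2} means that $W[\varphi]\in\Gamma$ for all upper test functions.

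We shall approximate $(f,\Gamma)$ by smooth, uniformly elliptic pairs.

\begin{lem}\label{approx}
For every curvature function $f$ there are pairs $(f^j,\Gamma^j)$ satisfying \eqref{cone} and \eqref{fun}, with $\e_1\in\Gamma^j\supseteq\Gamma$ and $f^j\geq f$ on $\Gamma$, which have the following property. If $\lambda^j\in\Gamma^j$ and $\lambda^j\to\lambda$ along a subsequence, then $\lambda\in\Gb$ and $f^j(\lambda^j)\to f(\lambda)$ along it.
\end{lem}

\begin{proof}
If $f$ satisfies \eqref{fun}, pull back $(f,\Gamma)$ by $\lambda\mapsto\tau_j\lambda+(1-\tau_j)\sigma_1(\lambda)\e/n$, where $\tau_j\in(0,1)$ and $\tau_j\to1$. If $f=F$, choose finite symmetric sets $\mathcal N_j\subset\mathcal N$ of vectors with positive entries which converge to $\mathcal N$ in the Hausdorff distance, and $p_j>0$ with $|\mathcal N_j|^{1/p_j}\to1$. Put
\[
\Gamma^j=\Big\{\lambda:\min_{\nu\in\mathcal N_j}\nu\cdot\lambda>0\Big\},\qquad f^j(\lambda)=\Big(\frac1{|\mathcal N_j|}\sum_{\nu\in\mathcal N_j}(\nu\cdot\lambda)^{-p_j}\Big)^{-1/p_j}.
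\]
This pair satisfies \eqref{cone} and \eqref{fun}. The ratio of $f^j(\lambda)$ to $\min_{\mathcal N_j}\nu\cdot\lambda$ lies in $[1,|\mathcal N_j|^{1/p_j}]$, so the remaining claims follow from \eqref{dual}.
\end{proof}

The approximate problems are solved by the following result.

\begin{known}[\cite{DN26,Guan,Yuan25}]\label{Dir}
Let $(N,g_0)$ be a smooth compact connected manifold with non-empty boundary, and let $(f,\Gamma)$ satisfy \eqref{cone}, \eqref{fun} and $\e_1\in\Gamma$. Suppose that some $v\in C^0(N)$ is a subsolution of $f(W[v])=\ep e^{2v}$ for a constant $\ep>0$. Then for every positive $\psi\in C^\infty(N)$ and every $\xi\in C^\infty(\partial N)$, there is a smooth solution of \eqref{eq} with $W[u]\in\Gamma$ and $u=\xi$ on $\partial N$.
\end{known}

For constant $\psi$ this is \cite[Theorem 1.10]{DN26}. It provides in particular a smooth $u$ with $W[u]\in\Gamma$. Given such a function, the problem with variable $\psi$ is solved in \cite[Section 10]{Yuan25}; the a priori estimates go back to Guan \cite{Guan}.

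We handle the distance function of a complete metric by Calabi's device. Let $x\neq y$, let $\gamma:[0,1]\to M$ be a minimising geodesic from $x$ to $y$ of length $d$, and identify the tangent spaces along $\gamma$ by parallel transport. Denote the unit tangent by $\mathbf n$. Define $D(\exp_x\xi,\exp_y\zeta)$ to be the length of the curve $s\mapsto\exp_{\gamma(s)}((1-s)\xi+s\zeta)$. Then $D$ is smooth near $(x,y)$ and touches the distance function from above there. If $\Sec\geq-K$ along $\gamma$, with $K\geq0$, the variation formulae give
\begin{equation}\label{calabi}
dD(\xi,\zeta)=\langle\zeta-\xi,\mathbf n\rangle,\qquad\nabla^2D\big((\xi,\zeta),(\xi,\zeta)\big)\leq\frac{|(\zeta-\xi)^\perp|^2}{d}+Kd\max\{|\xi^\perp|^2,|\zeta^\perp|^2\}.
\end{equation}
In particular $\nabla^2\big(D(x,\cdot)^2\big)\leq2(1+Kd^2)g_0$ at $y$. This also holds when $x=y$, if $D^2$ then stands for the squared distance.

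As a first application we record the Keller--Osserman bound.

\begin{lem}\label{KO}
Suppose that $g_0$ is complete, that $|\Sec|\leq\rho^{-2}$ on $B_\rho(x)$, and that $v$ is a subsolution of \eqref{eq} near $\overline B_\rho(x)$. Then $\rho^2e^{2v(x)}\inf_{B_\rho(x)}\psi\leq C(n)$.
\end{lem}

\begin{proof}
By scaling we may take $\rho=1$. Let $\eta=1-d(x,\cdot)^2$, and let $y\in B_1(x)$ maximise $v+\ln\eta$. Up to a constant, $\varphi=-\ln(1-D(x,\cdot)^2)$ touches $v$ from above at $y$. Hence $n\psi e^{2v}\leq\tr W[\varphi]\leq C\eta^{-2}$ at $y$, by \eqref{Fprop} and \eqref{calabi}. Finally, $e^{2v(x)}\leq\eta(y)^2e^{2v(y)}$.
\end{proof}

\subsection{A local gradient estimate for all cones}

When $\mg=1$, every linear function on $\R^n$ solves \eqref{deg}. One therefore cannot bound $|\nabla u|$ by less than a multiple of $u-\inf u$, and we show that such a bound does hold. As in the work of Cheng \& Yau \cite{CY} on harmonic functions, we apply the Bernstein method to the logarithm of the solution. This produces a drift term with an unbounded coefficient, which we control using the fact that the linearised coefficients commute with $W[u]$.

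\begin{prop}\label{grad}
Let $(f,\Gamma)$ satisfy \eqref{cone} and \eqref{fun}, let $\Omega\Subset M$ be open and let $K\subset\Omega$ be compact. Let $u$ be a smooth solution of \eqref{eq} in $\Omega$ which is bounded below, where $\psi>0$. Then
\[
|\nabla u|\leq C\big(1+u-\inf_\Omega u\big)\quad\text{on }K,
\]
where $C$ depends only on $K$, $\Omega$, $g_0$ and $\sup_\Omega|\nabla\ln\psi|$, and not on $f$ or $\Gamma$.
\end{prop}

\begin{proof}
Set $z=u-\inf_\Omega u+3$, $v=\ln z$, $P=|\nabla v|^2$ and $W=W[u]$. Then
\begin{equation}\label{g1}
z^{-1}W=\nabla^2v+\tfrac12Pg_0+(z-1)Q(dv)-z^{-1}A.
\end{equation}
Choose $\eta\in C_c^\infty(\Omega)$ with $0\leq\eta\leq1$ and $\eta=1$ on $K$. It suffices to bound the maximum of $\eta^2P$. We compute in an orthonormal frame at a maximum point, where we may assume $P\geq1+|\nabla\ln\psi|^2$. With $\delta=(\eta^2P)^{-1/2}$, we have at this point
\begin{equation}\label{g2}
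|\nabla P|\leq C\delta P^{3/2},\qquad\nabla^2P\leq C\delta^2P^2g_0,\qquad P\leq\delta^2P^2.
\end{equation}

Let $(f^{ij})$ be the derivative of $f$ at $W$, let $\mathcal T$ be its trace, and put $a=(f^{ij})/\mathcal T$ and $h=\psi e^{2u}/\mathcal T>0$. The matrix $a$ is positive definite, has trace one and commutes with $W$. Homogeneity and the differentiated equation give
\begin{equation}\label{g3}
a^{ij}W_{ij}=h,\qquad a^{ij}\nabla_kW_{ij}=h\big(2zv_k+(\ln\psi)_k\big).
\end{equation}
Define
\[
E=a^{ij}v_{ik}v_{jk},\qquad T=a^{ij}v_{ij},\qquad B=(z-1)\big(\tfrac12\nabla v-a\nabla v\big),\qquad\kappa=\frac z{z-1}\in\big(1,\tfrac32\big].
\]
Then $T^2\leq E$ and $|a\nabla^2v|^2\leq E$. By \eqref{g1} and the first identity in \eqref{g3},
\begin{equation}\label{g4}
\langle B,\nabla v\rangle=(z-1)a^{ij}Q_{ij}(dv)=z^{-1}h-T-\tfrac12P+O(1).
\end{equation}
Taking the commutator of \eqref{g1} with $a$ gives
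\[
(z-1)[a,dv\otimes dv]=[a,\nabla^2v-z^{-1}A].
\]
The left side maps $\nabla v$ to $-PB^\perp$, where $B^\perp$ is the part of $B$ orthogonal to $\nabla v$. Thus $\sqrt P\,|B^\perp|\leq2\sqrt E+C$. Together with \eqref{g4}, this yields
\begin{equation}\label{g5}
\sqrt P\,|B|\leq C(\sqrt E+P+h).
\end{equation}

Now differentiate \eqref{g1} along $\nabla v$ and contract with $a$. By \eqref{g3},
\begin{align*}
&a^{ij}v_{ijk}v_k+\big\langle\tfrac12\nabla v+B,\nabla P\big\rangle+\kappa P\langle B,\nabla v\rangle+O(P)\\
&\qquad=\frac hz\big((2z-1)P+\langle\nabla\ln\psi,\nabla v\rangle\big)\geq hP.
\end{align*}
We insert this into $\frac12a^{ij}P_{ij}=E+a^{ij}v_{ijk}v_k+O(P)$ and use \eqref{g2}, \eqref{g4} and \eqref{g5}, obtaining
\[
E+\kappa PT+\frac\kappa2P^2+\Big(1-\frac1{z-1}\Big)hP\leq C\delta(\sqrt E+P+h)P+C\delta^2P^2.
\]
Since $\kappa P|T|\leq\frac78E+\frac27\kappa^2P^2$, the left side is at least $\frac18E+\frac1{14}P^2+\frac12hP$. Hence $\delta$ is bounded below by a positive constant, as required.
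\end{proof}

From now on, $\{M_j\}$ denotes an exhaustion of $M$ by smooth compact connected domains.

\begin{lem}\label{compact}
Let $(f^j,\Gamma^j)$ be as in Lemma \ref{approx}, let $\psi\in C^\infty(M)$ be positive, and let $\ep_j>0$ converge to $\ep\geq0$. Let $u_j$ be smooth solutions of $f^j(W[u_j])=\ep_j\psi e^{2u_j}$ on $M_j$. Suppose that the $u_j$ are locally uniformly bounded below, and that $u_j(y_j)\leq C$ for some points $y_j$ in a fixed compact set. Then a subsequence converges locally uniformly to a locally Lipschitz solution of $f(W[u])=\ep\psi e^{2u}$ on $M$. If $\e_1\in\Gamma$ then $u\in C^{2,\alpha}_{\rm loc}$, and $u$ is smooth if in addition $\ep>0$ and $f$ satisfies \eqref{fun}.
\end{lem}

\begin{proof}
Integrating the estimate of Proposition \ref{grad} along paths from $y_j$ gives local $C^1$ bounds, and hence a locally Lipschitz limit $u$. Suppose $\varphi$ touches $u$ strictly from above at $x$. Then $u_j-\varphi$ has local maxima at points $x_j\to x$, where $W[\varphi]\geq W[u_j]$. Lemma \ref{approx} gives $W[\varphi]\in\Gb$ and $f(W[\varphi])\geq\ep\psi e^{2u}$ at $x$. If instead $\varphi$ touches strictly from below and $W[\varphi](x)\in\Gamma$, then $f(W[\varphi])\leq f^j(W[u_j])$ at the corresponding local minima. So $u$ is a solution.

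Now let $\e_1\in\Gamma$, and let $F^j\geq F$ be the canonical function of $\Gamma^j$. For $Y\geq0$, \eqref{Fprop} gives
\begin{equation}\label{ell}
F(\e_1)\tr Y\leq F^j(X+Y)-F^j(X)\leq\tr Y.
\end{equation}
Since $0\leq F^j(W[u_j])\leq f^j(W[u_j])$, the value of $F^j$ on the coordinate Hessian of $u_j$ is locally bounded independently of $j$. Caffarelli's interior $C^{1,\alpha}$ estimate for uniformly elliptic equations with continuous coefficients and bounded right side \cite[Theorem 8.3]{CC} then gives $u\in C^{1,\alpha}_{\rm loc}$.

For $h\geq0$ put
\[
G(X,h)=\max\{t:X-tg_0\in\Gb,\ f(X-tg_0)\geq h\}.
\]
This function is concave in $X$, satisfies \eqref{ell} in place of $F^j$, and is 1-Lipschitz in $h$. The equation for $u$ says that $G(W[u],\ep\psi e^{2u})=0$ in the viscosity sense. Regarding $u$ and $du$ as given H\"older continuous coefficients, we obtain a concave uniformly elliptic equation for the Hessian, with H\"older dependence on $x$. Solutions of such equations are $C^{2,\alpha}_{\rm loc}$, for a possibly smaller $\alpha$, by the theorems of Evans--Krylov and Caffarelli \cite[Theorems 6.6 and 8.1]{CC}. If $\ep>0$ then $W[u]\in\Gamma$, and the last assertion follows from Schauder theory.
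\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{s:adm}

On a compact manifold with boundary, Yuan \cite{Yuan23} and Duncan \& Nguyen \cite{DN26} compose a function without critical points with a very convex function. To obtain completeness we need a proper function, which in general has critical points. We therefore use two functions, each of which lies above the other at the critical points of the other.

\begin{proof}[Proof of Theorem \ref{T2}]
By Greene \& Wu \cite{GW}, $M$ has a smooth strictly subharmonic exhaustion function. Perturbing it, we obtain a proper Morse function $\phi\geq1$ with no local maxima. After replacing $g_0$ by $(1+|d\phi|^2)g_0$, we may assume that $g_0$ is complete.

Around the critical points $p$, choose a locally finite family of disjoint charts in which $\phi=\phi(p)+x_1^2+\sum_{i\geq2}\pm x_i^2$. Let $\eta_p$ be a cutoff function in the chart, equal to one near $p$, and put
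\[
\phi_\pm=\phi\pm\sum_p\ep_p\eta_px_1.
\]
If the $\ep_p>0$ are small, then $|\phi_\pm-\phi|\leq1$, and the only critical points of $\phi_\pm$ are the points $(\mp\ep_p/2,0,\dots,0)$. At these points $\phi_\pm<\phi_\mp$. Let $U_\pm$ be an open neighbourhood of the critical set of $\phi_\pm$ such that $\phi_\pm<\phi_\mp$ on $\overline U_\pm$. By properness, there is a continuous function $b\geq1$ on $[0,\infty)$ with
\[
|\nabla^2\phi_\pm|+|A|<\tfrac12b(\phi_\pm)|d\phi_\pm|^2\ \text{ on }M\setminus U_\pm,\qquad b(\phi_\pm)(\phi_\mp-\phi_\pm)>1\ \text{ on }\overline U_\pm.
\]
Choose a smooth $\chi\geq0$ with $\chi'\geq b$ and $\chi''\geq b\chi'$, and set $u_\pm=\chi(\phi_\pm)$. Then
\[
W[u_\pm]=\Big(\chi'\nabla^2\phi_\pm-A+\tfrac12b\chi'|d\phi_\pm|^2g_0\Big)+(\chi''-b\chi')\,d\phi_\pm\otimes d\phi_\pm+(\chi'^2-b\chi')\,Q(d\phi_\pm).
\]
The last two terms lie in $\Gb$, and the first is positive definite outside $U_\pm$. On $U_\pm$, convexity of $\chi$ gives $u_\mp>u_\pm+1$. Therefore
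\begin{equation}\label{two}
W[u_\pm]\in\Gamma\quad\text{wherever }u_\pm\geq u_\mp-1.
\end{equation}
Let $u=\max\{u_+,u_-\}\geq0$. A function touching $u$ from above also touches $u_+$ or $u_-$ from above. By \eqref{two}, $e^{2u}g_0$ is the required complete metric.

If $\e_1\in\Gamma$, we use a regularised maximum instead. Fix $\delta\in(0,1)$ such that $\xi\otimes\xi-\delta Q(\xi)\in\Gb$ for all $\xi$. Let $m$ be smooth, with $m(s)=\max\{s,0\}$ for $|s|\geq\delta$, and with $m''$ even and non-increasing on $[0,\infty)$. For $s\geq0$ we have $1-m'(s)\leq\delta m''(s)$, so by symmetry $m'(1-m')\leq\delta m''$ on $\R$. Put $u=u_-+m(u_+-u_-)\geq0$. With $\theta=m'(u_+-u_-)$ and $\xi=du_+-du_-$,
\[
W[u]=(1-\theta)W[u_-]+\theta W[u_+]+\big(m''\,\xi\otimes\xi-\theta(1-\theta)Q(\xi)\big).
\]
The last bracket lies in $\Gb$, so $W[u]\in\Gamma$ by \eqref{two}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

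We follow the exhaustion scheme of \cite{DW}, but in a different order: the global lower bound comes first, and the gradient bounds are deduced from it.

Assume \eqref{H}, with $K_0$ non-empty and contained in the interior of $M_1$. Let $u_j$ be a smooth solution of
\begin{equation}\label{dj}
f^j(W[u_j])=\psi e^{2u_j}\ \text{ in }M_j,\qquad u_j=t_j\geq0\ \text{ on }\partial M_j.
\end{equation}
At an interior minimum of $u_j$ outside $K_0$ we have $W[u_j]\geq-A$, and hence $\psi e^{2u_j}\geq f(-A)\geq c$. Therefore
\begin{equation}\label{min}
u_j\geq\min\Big\{0,\ \min_{K_0}u_j,\ \tfrac12\ln\big(c/\sup\psi\big)\Big\}\quad\text{on }M_j.
\end{equation}

\begin{prop}\label{sub}
Assume \eqref{H}. If $f(W[v])=e^{2v}$ has a continuous subsolution on $M$, then {\rm(a$_f$)} holds, with the regularity stated in Theorem \ref{T1}.
\end{prop}

\begin{proof}
Given $\psi$, subtract a constant from $v$ so that it becomes a subsolution of \eqref{eq}. Theorem \ref{Dir} gives a solution of \eqref{dj} with $t_j=\max_{M_j}|v|$. At a positive maximum of $v-u_j$ we would have
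\[
f^j(W[u_j])\geq f(W[u_j])\geq\psi e^{2v}>\psi e^{2u_j},
\]
which is impossible. So $u_j\geq v$, and \eqref{min} gives $u_j\geq-C$ on $M_j$. By Lemmas \ref{KO} and \ref{compact}, a subsequence converges to a solution $u\geq-C$. The metric $e^{2u}g_0$ is complete because $g_0$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The implications $2\Rightarrow1\Rightarrow3$ are clear. Statement 3 holds when $\mg\geq1$ by Theorem \ref{T2}, and the counterexample for $\mg<1$ is given in Section \ref{s:cusp}. It remains to prove $3\Rightarrow2$.

We first check that Theorem \ref{Dir} applies to $(f^j,\Gamma^j)$ on $M_j$. Let $v$ be Lipschitz with $W[v]\in\Gb$ near $M_j$. Let $\phi$ be a smooth function without critical points on $M_j$, which exists since $\partial M_j\neq\emptyset$, and put $\zeta=e^{N\phi}$. Upper test functions $\varphi$ for $v$ have uniformly bounded gradient at the contact point. Hence, for $N\geq1$ and $\ep>0$,
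\[
W[\varphi+\ep\zeta]=W[\varphi]+\ep\zeta\big(N^2d\phi\otimes d\phi+O(N)\big)+\ep^2Q(d\zeta).
\]
Since $\e_1\in\Gamma^j$, we may take $N$ large and then $\ep$ small so that $F^j(W[\varphi+\ep\zeta])$ has a positive lower bound, independent of $\varphi$ and of the point. Thus $v+\ep\zeta$ is a subsolution of the kind required.

Let $u_j$ solve \eqref{dj} with $\psi=1$ and $t_j=0$, and put $m_j=\min_{K_0}u_j$. These numbers are bounded above by Lemma \ref{KO}. After passing to a subsequence there are two cases.\medskip

\noindent\textbf{Case 1:} $m_j$ is bounded. By \eqref{min} and Lemma \ref{compact}, a subsequence of $u_j$ converges to a solution of $f(W[u])=e^{2u}$. Proposition \ref{sub} then gives (a$_f$).\medskip

\noindent\textbf{Case 2:} $m_j\to-\infty$. By \eqref{min}, the function $\hat u_j=u_j-m_j$ is non-negative on $M_j$ for large $j$. It vanishes somewhere in $K_0$ and satisfies $f^j(W[\hat u_j])=e^{2m_j}e^{2\hat u_j}$. Lemma \ref{compact} with $\ep=0$ gives a solution $e^{2\hat u}g_0$ of \eqref{deg} with $\hat u\geq0$ and with the stated regularity. Thus (b$^+$) holds.
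\end{proof}

\section{Mutual exclusivity of the alternatives}\label{s:excl}

In this section $g_0$ is complete. We use the Crandall--Ishii lemma \cite[Theorem 3.2]{CIL}. Applied in normal coordinates at two points, it takes the following form.

\begin{known}[\cite{CIL}]\label{CI}
Let $u,v,h$ be continuous, with $F(W[v])\geq h$ and $F(W[u])\leq0$ in the viscosity sense. Suppose that $v(x')-u(y')-\Phi(x',y')$ has a local maximum at $(x,y)$, where $\Phi$ is smooth, and put $p=d_x\Phi$ and $q=-d_y\Phi$. Then for each $\ep>0$ there are symmetric forms $X$ at $x$ and $Y$ at $y$ such that
\begin{gather*}
F\big(X+Q(p)-A(x)\big)\geq h(x),\qquad F\big(Y+Q(q)-A(y)\big)\leq0,\\
X(\xi,\xi)-Y(\zeta,\zeta)\leq\nabla^2\Phi\big((\xi,\zeta),(\xi,\zeta)\big)+\ep(|\xi|^2+|\zeta|^2)\quad\text{for all }\xi,\zeta.
\end{gather*}
\end{known}

\subsection{A Harnack inequality}

On Euclidean space the next estimate is contained in \cite[Proposition 6.1]{CLL}. We need it with a constant that involves neither the injectivity radius nor derivatives of the curvature. For $\mg>1$ we obtain this by doubling variables, in the manner of Ishii \& Lions \cite{IL}.

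\begin{lem}\label{harnack}
Suppose that $\mg\neq1$, that $u$ is a locally Lipschitz solution of $F(W[u])=0$ on $M$, and that $|\Sec|\leq1$ on $B_3(x_0)$. Then $u\leq u(x_0)+C(n,\Gamma)$ on $\overline B_{1/2}(x_0)$.
\end{lem}

\begin{proof}
\textbf{Case 1:} $\mu=\mg<1$. Let $\alpha=\frac{1-\mu}2$ and $\omega(s)=Ls^\alpha/(1-s)$, with $L\geq1$. We claim that $u\leq u(x_0)+\omega(d(x_0,\cdot))$ in $B_1(x_0)$ if $L$ is large. Otherwise $\omega(D(x_0,\cdot))$ touches $u$ from above, up to a constant, at a point at distance $d\in(0,1)$ from $x_0$. By \eqref{calabi}, the vector $(\lambda_1,\lambda_2,\dots,\lambda_2)$ with
\[
\lambda_1=\omega''-\tfrac12\omega'^2+C,\qquad\lambda_2=\omega'(d^{-1}+d)+\tfrac12\omega'^2+C
\]
lies in $\Gb$. Hence
\[
0\leq\lambda_1+\mu\lambda_2\leq\omega''+\mu\omega'(d^{-1}+d)-\alpha\omega'^2+2C.
\]
As $d\to0$, the first two terms sum to $-(\alpha^2+o(1))Ld^{\alpha-2}$. So the right side is negative for $d\leq d_0$, where $d_0>0$ is independent of $L$. For $d\geq d_0$ it is at most $C'L(1-d)^{-3}-c'L^2(1-d)^{-4}$ with $c'>0$, which is negative for large $L$. This contradiction proves the claim.\medskip

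\noindent\textbf{Case 2:} $\mg>1$. Now $F(Q(p))=\gamma|p|^2$ with $\gamma>0$. Let $\omega(s)=s^{1/2}/(1-s)$ and $\eta=1-d(x_0,\cdot)^2/4$. It suffices to bound
\[
L=\sup\Big\{\eta(x)\frac{u(x)-u(y)}{\omega(d(x,y))}:x\in B_2(x_0),\ 0<d(x,y)<1\Big\}.
\]
Assume $L>0$. As $u$ is locally Lipschitz, the supremum is attained at some $(x,y)$. Put
\[
\tilde\eta=1-D(x_0,\cdot)^2/4,\qquad\Phi(x',y')=L\,\omega(D(x',y'))/\tilde\eta(x'),
\]
using the functions $D$ attached to $(x_0,x)$ and to $(x,y)$ respectively. Then $u(x')-u(y')-\Phi(x',y')$ has a local maximum at $(x,y)$. Write
\[
d=d(x,y),\qquad m=\Phi(x,y),\qquad\ell=\frac{\omega'(d)}{\omega(d)}=\frac1{2d}+\frac1{1-d},\qquad\kappa=\frac d{\eta(x)}.
\]

The function $u(x)-\Phi(x,\cdot)$ touches $u$ from below at $y$. Its gradient there has length $m\ell$, and its Hessian is at least $-Cm\ell^2g_0$. Thus $\gamma m^2\ell^2\leq Cm\ell^2+C$, and so $m\leq m_0$ for a constant $m_0\geq1$. We may assume $L\geq2m_0$. Since $m\geq Ld^{1/2}/\eta(x)$, it follows that
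\begin{equation}\label{small}
d\leq\kappa\leq m^2/L^2\leq\tfrac14,\qquad\tfrac12\leq\ell d\leq\tfrac32.
\end{equation}

Apply Theorem \ref{CI} with $v=u$, $h=0$ and $\ep=1$. Here $q=-m\ell\mathbf n$ and $|p-q|\leq Cm\kappa/d$. Let $\sigma\in(0,1)$ and $\theta=(1-\sigma)^2$. Consider the direction $((1-\sigma)\zeta,\zeta)$, where $|\zeta|=1$. By \eqref{calabi}, the first derivative of $\ln\Phi$ in this direction is $O((\sigma+\kappa)/d)$, and the second is at most $C(\sigma^2+\kappa^2)/d^2$. Therefore
\[
\theta X-Y\leq\Big(Cm\frac{\sigma^2+\kappa^2}{d^2}+2\Big)g_0,\qquad Q(q)-\theta Q(p)=(1-\theta)Q(q)+O\Big(\frac{m^2\kappa}{d^2}\Big).
\]
By the superadditivity in \eqref{Fprop},
\[
F\Big(Y+Q(q)-A(y)-\theta\big(X+Q(p)-A(x)\big)\Big)\leq0.
\]
Since $1-\theta\geq\sigma$, these relations give
\[
\tfrac14\gamma\sigma m^2\leq C(m\sigma^2+m\kappa^2+m^2\kappa+d^2).
\]
Take $\sigma=c_1m$, with a constant $c_1<1/m_0$ so small that $Cc_1\leq\gamma/8$. Using \eqref{small} we obtain $m^3\leq Cm^4/L^2$, and hence $L^2\leq Cm_0$.
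\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Assume the hypotheses of Theorem \ref{T3}. Since $R_{g_0}<0$ outside $K_0$, the lower curvature bound implies $|\Sec|=o(r^2)$. The key point is that the conformal factor of a solution to \eqref{deg} must then grow.

\begin{lem}\label{growth}
Let $u$ be continuous with $F(W[u])\leq0$ on $M$. Suppose either that $u$ is bounded below, or that $\mg\neq1$ and $e^{2u}g_0$ is a complete locally Lipschitz solution of \eqref{deg}. Then $u/\ln r\to+\infty$ as $r\to\infty$.
\end{lem}

\begin{proof}
Let $\delta=\min\{1,c/7\}$, fix $\ep\in(0,\delta)$ and put $\rho(x)=1/(\ep r(x))$. Choose $R\geq2$ such that whenever $r(x)\geq R$, we have $\rho=\rho(x)\leq1$, the ball $B_{6\rho}(x)$ misses $K_0$, and $|\Sec|\leq(2\rho)^{-2}$ on this ball.

For such $x$, the function $u+\delta d(x,\cdot)^2$ has no local minimum in $B_\rho(x)$. Indeed, at such a point $\varphi=-\delta D(x,\cdot)^2$ would touch $u$ from below up to a constant, whereas $F(W[\varphi])\geq c-4\delta-2\delta^2>0$. Minimising over the closed ball, we find $x'$ with
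\begin{equation}\label{step}
d(x,x')=\rho(x),\qquad u(x')\leq u(x)-\delta\rho(x)^2=u(x)-\frac\delta\ep\,\frac{\rho(x)}{r(x)}.
\end{equation}
Starting from any $x_0$ with $r(x_0)\geq R$, define $x_{i+1}=x_i'$ for as long as $r_i=r(x_i)\geq R$. Write $\rho_i=\rho(x_i)$.

Suppose that the process never stops. Let $s_i=r_0+\sum_{l<i}\rho_l\geq r_i$. Then $s_{i+1}-s_i\geq1/(\ep s_i)$, so $s_i\to\infty$, and \eqref{step} gives
\[
u(x_i)\leq u(x_0)-\frac\delta\ep\sum_{l<i}\frac{s_{l+1}-s_l}{s_l}\leq u(x_0)-\frac\delta\ep\ln\frac{s_i}{s_0}\to-\infty.
\]
This is impossible if $u$ is bounded below. In the other case, Lemma \ref{harnack} and scaling give $u\leq u(x_i)+C$ on $\overline B_{\rho_i}(x_i)$. The broken geodesic through the $x_i$ then has $e^{2u}g_0$-length at most $C\sum_i\rho_is_i^{-\delta/\ep}<\infty$. By completeness the $x_i$ converge, which contradicts $u(x_i)\to-\infty$.

So the process reaches $\{r<R\}$. Since $\ln r_l-\ln r_{l+1}\leq2\rho_l/r_l$, summing \eqref{step} yields
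\[
u(x_0)\geq\min_{\{r\leq R\}}u+\frac\delta{2\ep}\ln\frac{r(x_0)}R.
\]
As $\ep$ can be taken arbitrarily small, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Every curvature function satisfies $f\geq F$ on $\Gb$. So \eqref{H} holds for every $f$, and Statement 1 follows from Proposition \ref{sub}. In particular (a$_F$) is equivalent to (a). By Theorem \ref{T1}, at least one of (a) and (b$^+$) holds.

Suppose that $u$ is continuous and bounded below with $F(W[u])\leq0$, and that $v$ is a subsolution of $f(W[v])=e^{2v}$ for some curvature function $f$. Lemma \ref{KO} with $\rho=1/r(x)$ gives $v\leq\ln r+C$ for large $r$. Hence, by Lemma \ref{growth},
\begin{equation}\label{proper}
v-u\to-\infty\quad\text{as }r\to\infty.
\end{equation}

We claim that this is impossible if $f=F$. Choose a compact domain $\Omega$ containing all maximum points of $v-u$ in its interior. Let $(x_k,y_k)$ maximise $v(x)-u(y)-kd(x,y)^2$ on $\Omega\times\Omega$. Then $kd(x_k,y_k)^2\to0$, and along a subsequence $x_k$ and $y_k$ converge to a maximum point of $v-u$; see \cite[Lemma 3.1]{CIL}. Apply Theorem \ref{CI} with $\ep=1/k$. Under parallel transport we have $p=q$ and $A(x_k)-A(y_k)\to0$. Taking $\xi=\zeta$ in \eqref{calabi} gives $X-Y\leq o(1)g_0$. It follows that $e^{2v(x_k)}\leq o(1)$, a contradiction.

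Thus the existence of $u$ rules out (a). This shows that (a) and (b$^+$) are exclusive. It also proves Statement 2, since the failure of (a) implies (b$^+$).

If $\mg\neq1$, Lemma \ref{growth} shows that for any metric $e^{2u}g_0$ as in (b), the function $u$ is bounded below. Rescaling the metric gives (b$^+$), which proves Statement 3.

Finally, suppose that $\e_1\in\Gamma$ and that (a$_f$) holds for some $f$ satisfying \eqref{fun}. Proposition \ref{sub} gives a smooth solution of $f(W[v])=e^{2v}$. If (b$^+$) held, with metric $e^{2u}g_0$, then by \eqref{proper} the function $v$ plus a constant would touch $u$ from below. This is impossible because $W[v]\in\Gamma$. So (a) holds, which proves Statement 4.
\end{proof}

\section{Examples}\label{s:ex}

The three parts of Theorem \ref{T4} are proved in turn.

\subsection{Manifolds with a non-contracting end}

\begin{proof}[Proof of Theorem \ref{T4}, Part 1]
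Choose $R$ large and a smooth compact connected domain $N$ which contains $K_0$ in its interior and meets the given end in $\{t\leq R\}$. Then $\partial N=\{t=R\}\cup\Sigma'$, where $\Sigma'$ may be empty. There is a Morse function $\phi:N\to[0,1]$ with $\phi^{-1}(1)=\{t=R\}$ and $\phi^{-1}(0)=\Sigma'$, having no critical points on $\partial N$ and no interior local maxima \cite[Theorem 8.1]{Mil}. After a modification in a collar, $\phi=t-R+1$ near $\{t=R\}$.

Construct $\phi_\pm:N\to[0,1]$ and $\chi$ on $[0,1]$ as in Section \ref{s:adm}, with $\phi_\pm=\phi$ near $\partial N$. By \eqref{two} and compactness, $v=\max\{\chi(\phi_+),\chi(\phi_-)\}$ satisfies $F(W[v])\geq c'>0$ in the interior of $N$.

Extend $\chi$ smoothly to $[1,\infty)$ so that $\chi'\geq0$, $\chi''\geq-c/2$, and $\chi$ is eventually constant. On $\{t\geq R\}$ put $v=\chi(t-R+1)$. There
\[
W[v]=\chi'\nabla^2t+\chi'^2Q(dt)+\chi''dt\otimes dt-A,
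\]
so $F(W[v])\geq c/2$. On the rest of $M$ put $v=\chi(0)$. At these points, and on $\Sigma'$, any upper test function $\varphi$ has a local minimum, so $F(W[\varphi])\geq F(-A)\geq c$.

Thus $v$ is bounded and $F(W[v])\geq\min\{c',c/2\}$ on $M$. After subtracting a constant we have $F(W[v])\geq e^{2v}$, and Proposition \ref{sub} gives (a$_f$) for every $f$.
\end{proof}

This decides the dichotomy for the explicit examples in \cite[Section 3]{DW}. The ends with warping functions $\sinh t$, $e^t$ and $\cosh t$ have $\nabla^2t\geq0$. The end with warping function $e^{\alpha\sin t}$ becomes a product after a bounded conformal change, with eigenvalues $\frac12(-1,1,\dots,1)$. All have bounded curvature. So for $\mg>1$ they satisfy (a), and by Theorem \ref{T3} they do not satisfy (b).

\subsection{A manifold with a cusp}\label{s:cusp}

For scalar curvature, the failure of (a$_f$) under \eqref{H} was observed by Aviles \& McOwen \cite[Example 6.1]{AM}.

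\begin{proof}[Proof of Theorem \ref{T4}, Part 2]
Let $(t,\theta)$ be polar coordinates on $\R^2$, and on $M=\R^2\times\mathbb T^{n-2}$ put
\[
\bar g=dt^2+a(t)^2d\theta^2+|dy|^2.
\]
Here $a$ is smooth and concave, $a=\sin t$ near $0$, and $a$ is a positive constant for $t\geq2$. Then $R_{\bar g}\geq0$, with strict inequality near $t=0$. Let $w\geq0$ be smooth with $w=\ln t$ for $t\geq2$. The metric $g_0=e^{-2w}\bar g$ is complete, and hyperbolic on $\{t\geq2\}$. So \eqref{H} holds for every $f$ and $\Gamma$.

Suppose $v$ solves $f(W[v])=e^{2v}$. By Lemma \ref{KO} it is bounded above, so $v-w$ attains a maximum. At that point $-A_{\bar g}=W[w]\in\Gamma$, which contradicts $R_{\bar g}\geq0$. Hence (a$_f$) fails, and for $\mg\geq1$ Theorem \ref{T1} gives (b$^+$).

Now let $\mg<1$. Take $\bar g$ as the background metric, and suppose that $u$ is continuous with $W[u]\in\Gb$ on $M$. Let $0<\kappa<\frac12(1-\mg)$ and $m=\max_{\{t=2\}}u$. For $\ep>0$ consider
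\[
\varphi=-\kappa^{-1}\ln\big(e^{-\kappa m}-\ep(t-2)\big),\qquad2\leq t<2+\ep^{-1}e^{-\kappa m}.
\]
Since $\varphi''=\kappa\varphi'^2>0$, the eigenvalues of $W[\varphi]$ are $\frac12\varphi'^2(2\kappa-1,1,\dots,1)\notin\Gb$. So $u-\varphi$ has no interior maximum, and therefore $u\leq\varphi$. Letting $\ep\to0$ gives $u\leq m$ on $\{t\geq2\}$. Thus $u$ attains its maximum on $M$.

On the other hand, $\Gamma\subseteq\Gamma_1^+$ implies that $U=e^{(n-2)u/2}$ satisfies $\Delta U\geq\frac{n-2}{4(n-1)}R_{\bar g}U\geq0$ in the viscosity sense. By the strong maximum principle $U$ is constant. Then $R_{\bar g}\equiv0$, a contradiction.
\end{proof}

\subsection{Manifolds on which both alternatives hold}

We start from a homogeneous metric whose eigenvalues lie on $\partial\Gamma$, and let its shape vary slowly.

\begin{proof}[Proof of Theorem \ref{T4}, Part 3]
Put $m=n-2\geq2$ and $\lambda^\circ=(m,m,-1,\dots,-1)$. Since $\sigma_1(\lambda^\circ)>0>\sigma_2(\lambda^\circ)$, we indeed have $\lambda^\circ\notin\partial\Gamma_k^+$ for all $k$.\medskip

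\noindent\textbf{Step 1: the models.} On $M=\R\times\mathbb S^1\times\Sigma^m$ consider
\[
\hat g=dt^2+e^{2t}d\theta^2+e^{2\phi(t)}h,
\]
where $(\Sigma,h)$ is a flat torus ($\kappa=0$) or the unit sphere ($\kappa=1$). The eigenvalues of $-\operatorname{Ric}_{\hat g}$ along the three factors are
\begin{equation}\label{ric}
1+m(\phi''+\phi'^2),\qquad1+m\phi',\qquad\phi''+\phi'+m\phi'^2-(m-1)\kappa e^{-2\phi},
\end{equation}
and those of $\nabla^2t$ are $0$, $1$ and $\phi'$. We introduce a parameter $s$ by
\begin{equation}\label{param}
\kappa=0,\ \ \phi'=s\quad\text{if }s>0;\qquad\qquad\kappa=1,\ \ (m-1)e^{-2\phi}=-s\quad\text{if }s<0.
\end{equation}
For constant $s$, the eigenvalues of $-\operatorname{Ric}_{\hat g}$ are
\[
\varrho(s)=\begin{cases}(1+ms^2,\ 1+ms,\ s(1+ms),\dots,s(1+ms))&\text{if }s>0,\\(1,1,s,\dots,s)&\text{if }s<0.\end{cases}
\]
Those of $-A_{\hat g}$ and $\nabla^2t$ are
\[
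\Lambda(s)=\frac1m\Big(\varrho(s)-\frac{\sigma_1(\varrho(s))}{2(n-1)}\e\Big),\qquad a(s)=(0,1,s_+,\dots,s_+),
\]
where $s_+=\max\{s,0\}$. The path $\Lambda$ extends continuously to $s=0$, where it is a positive multiple of $\lambda^\circ$. Also $\Lambda(1)=\e/2$ and $\sigma_1(\Lambda(-2/m))=0$. So we may choose $s_*$ with $F(\Lambda(s_*))=0$, where $s_*\in(0,1)$ if $\lambda^\circ\notin\Gb$, and $s_*<0$ if $\lambda^\circ\in\Gamma$.\medskip

\noindent\textbf{Step 2: transversality.} We claim that every $\nu\in\mathcal N$ with $\nu\cdot\Lambda(s_*)=0$ satisfies
\begin{equation}\label{trans}
\nu\cdot a(s_*)>0,\qquad\nu\cdot\Lambda'(s_*)>0.
\end{equation}
The last $m$ entries of $\Lambda(s_*)$ are strictly smaller than the first two. Since $\nu$ is a minimiser in \eqref{dual} and $\mathcal N$ is symmetric, $\nu_i\geq\max\{\nu_1,\nu_2\}$ for $i\geq3$. In particular $\sum_{i\geq3}\nu_i\geq m/n$. Put $\tilde\nu=\nu-\frac1{2(n-1)}\e$, so that $m\,\nu\cdot\Lambda=\tilde\nu\cdot\varrho$ and $\tilde\nu\cdot\e>0$.

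Suppose $s_*<0$. Then $\tilde\nu\cdot\varrho'=\sum_{i\geq3}\tilde\nu_i>0$. Averaging $\lambda^\circ\in\Gamma$ over permutations of its last $n-1$ entries shows that $\e_1\in\Gamma$. Hence all entries of $\nu$ are positive, and $\nu\cdot a>0$.

Suppose $s_*>0$. Then $\nu\cdot a\geq s_*m/n>0$. Write
\[
\bar\varrho=\frac\varrho{1+ms}=(\vartheta,1,s,\dots,s),\qquad\vartheta=1-(1-s)\beta,\qquad\beta=\frac{ms}{1+ms},
\]
and let $l(x)=\tilde\nu\cdot(x,0,1,\dots,1)$. The ordering of $\nu$ gives $l(-m)\geq0$. At $s_*$ we have $\tilde\nu\cdot\bar\varrho=0$, so $(1-s_*)l(\beta)=\tilde\nu\cdot(\e-\bar\varrho)>0$. As $l$ is affine and $-m<\vartheta'<\beta$, it follows that $\tilde\nu\cdot\varrho'=(1+ms_*)l(\vartheta')>0$. This proves \eqref{trans}.

Let $H(s,p)=F(\Lambda(s)+pa(s))$. Near $(s_*,0)$, the minimum in \eqref{dual} may be restricted to a compact set of $\nu$ satisfying \eqref{trans}. Hence $H$ is Lipschitz there, and increases in each variable at a rate at least $c_0>0$. So there is a Lipschitz function $S$, defined near $0$, with $S(0)=s_*$ and $H(S(p),p)=0$.\medskip

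\noindent\textbf{Step 3: the metric.} For large $T$ put
\[
\jt=(T^2+t^2)^{1/2},\qquad w_0=-\tfrac12\ln\jt,\qquad p(t)=w_0'(t)-\frac1{4\jt}.
\]
Let $s(t)$ be the convolution of $S\circ p$ with a fixed compactly supported mollifier. Since $p'=O(\jt^{-2})$,
\[
|s-S\circ p|+|s'|+|s''|=O(\jt^{-2}),
\]
with constants independent of $T$. Define $\phi$, and thus $\hat g$, by \eqref{param} with this function $s(t)$. Then $\hat g$ is complete and has bounded curvature. We use it as the background metric for $W$. By \eqref{ric}, any function $w(t)$ with $w'=O(\jt^{-1})$ and $w''=O(\jt^{-2})$ satisfies
\begin{equation}\label{expand}
F(W[w])=H(S(p),w')+O(\jt^{-2}).
\end{equation}
For large $T$ this gives $F(W[w_0])\geq c_0/(8\jt)=\frac{c_0}8e^{2w_0}$. Thus
\[
g_0=e^{2w_0}\hat g=\jt^{-1}\hat g
\]
satisfies $F(\lambda(-g_0^{-1}A_{g_0}))\geq c_0/8$ on all of $M$. It is complete, with $r\geq|t|^{1/2}-C$, and its curvature is $O(\jt)=O(1+r^2)$. By Proposition \ref{sub}, (a) holds.\medskip

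\noindent\textbf{Step 4: the degenerate solution.} Define $w_\pm$ by $w_\pm'=p\mp\jt^{-3/2}$. Their difference is bounded, so the constants of integration can be chosen with $w_-\leq w_+$. For large $T$, \eqref{expand} gives
\[
F(W[w_-])>0>F(W[w_+]).
\]
Let $M_j=\{|t|\leq j\}$, and take the pairs $(f^j,\Gamma^j)$ of Lemma \ref{approx} for $f=F$. After passing to a subsequence of these pairs, $W[w_+]\notin\Gamma^j$ on $M_j$. Choose positive $\ep_j\to0$ with $F(W[w_-])\geq\ep_je^{2w_-}$ on $M_j$. By Theorem \ref{Dir} we can solve
\[
f^j(W[u_j])=\ep_je^{2u_j}\ \text{ in }M_j,\qquad u_j=w_-\ \text{ on }\partial M_j.
\]
As in Proposition \ref{sub}, $u_j\geq w_-$. Also $u_j\leq w_+$, because an interior maximum of $u_j-w_+$ would force $W[w_+]\in\Gamma^j$. Lemma \ref{compact} now gives a locally Lipschitz solution $e^{2u}\hat g$ of \eqref{deg} with
\[
u\geq w_-\geq-\tfrac34\ln\jt-C.
\]
Since $\int\jt^{-3/4}dt$ diverges at both ends, this metric is complete. Thus (b) holds as well.
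\end{proof}

\end{document}
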